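\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hR}{\widehat{\mathbb{R}}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Rational generating functions and Harnack curves]{Hyperbolic
polynomials with rational generating functions, and Harnack curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zeros of the polynomials $H_m(z)$ generated by $1/D(z,t)$,
and of their Tur\'an determinants, where $D$ is a real polynomial of
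arbitrary degree in both variables. For generic $D$ we prove that all
of these polynomials are hyperbolic if and only if the zeros of
$D(z,\cdot)$ have distinct moduli whenever $z$ is not real. We also
prove that their zeros lie alternately on the two real half-lines if
and only if $D$ defines a Harnack curve, possibly singular. In both
cases the zeros lie exactly on their limiting set for every $m$, and
they are dense there. The denominators $P(t)+zt^r$ of Forg\'acs and
Tran are Harnack polynomials of degree one in $z$.
\end{abstract}

\maketitle

\section{Introduction}

Let $D(z,t)=\sum_{k=0}^{n}a_k(z)t^k$ be a real polynomial, and let the
sequence $\{H_m(z)\}_{m=0}^\infty$ be generated by
\begin{equation}\label{eq:gen}
\sum_{m=0}^{\infty}H_m(z)t^m=\frac{1}{D(z,t)}.
\end{equation}
When $a_0$ is a nonzero constant the $H_m$ are polynomials, and
\eqref{eq:gen} encodes the general $(n+1)$-term recurrence with
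coefficients independent of $m$ and standard initial conditions. One
would like to know which denominators make every $H_m$
\emph{hyperbolic}, that is, free of non-real zeros.

For $n=2$ the $H_m$ can be written in terms of Chebyshev polynomials,
and the question was answered by Tran \cite{tran} and Ndikubwayo
\cite{nd}. For larger $n$, the results known to us concern denominators
that are trinomials in $t$ \cite{bns} or have degree one in $z$ (see
for example \cite{bgl,tz}). Forg\'acs and Tran \cite{ft} treated
$D=P(t)+zt^r$, where $P$ has only positive zeros, and proved that $H_m$
is hyperbolic for large $m$. They later extended this to a class of
denominators $P(t)+zt^rQ(t)$ \cite{ft2}. Br\"and\'en and Saud Maia
Leite \cite{bs} used totally nonnegative matrices to prove
hyperbolicity for all $m$ when $D=P(t)+zt^r$.

Our aim is to treat denominators of arbitrary degree in both variables.
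The question has a clean answer once the $H_m$ are studied together
with their Tur\'an determinants. For $0\le k\le n$ and $m\ge 0$ we set
\begin{equation}\label{eq:T}
T_{k,m}(z)=\det\big(a_{k+i-j}\big)_{i,j=1}^{m}
=(-1)^{km}a_0^{m+k}\det\big(H_{m+i-j}\big)_{i,j=1}^{k},
\end{equation}
where entries with an index out of range are zero. These are
polynomials whether or not $a_0$ is constant. If $a_0=1$, then
$T_{1,m}=(-1)^mH_m$ and $T_{2,m}=H_m^2-H_{m-1}H_{m+1}$. A statement
about the location of the zeros of $T_{k,m}$ is understood to hold if
$T_{k,m}\equiv0$. This can happen only for finitely many $m$ (Lemma
\ref{lem:limit}).

We list the zeros of $D(z,\cdot)$ in $\hC=\C\cup\{\infty\}$ so that
$|t_1(z)|\le\dots\le|t_n(z)|$, put $t_0=0$ and $t_{n+1}=\infty$, and
define
\[
\Gamma_k=\{z\in\C:\ |t_k(z)|=|t_{k+1}(z)|\},\qquad 0\le k\le n.
\]
Thus $\Gamma_0$ and $\Gamma_n$ are the zero sets of $a_0$ and $a_n$.
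\emph{Throughout the paper we assume that $a_0a_n\not\equiv0$, that the
$a_k$ have no common zero, and that no $\Gamma_k$ has an interior
point.} The last assumption is the usual nondegeneracy condition
\cite{bkw}: no two of the $t_j$ have a constant ratio of modulus one.

We need two more notions. Near a point $x\in\hC$, with local coordinate
$\zeta=z-x$ (or $\zeta=1/z$ if $x=\infty$), each zero has a Puiseux
expansion $c\zeta^{e}+\cdots$ with $c\ne0$. We call the numbers $e$ the
\emph{exponents} of $D$ at $x$. They depend only on the orders of the
$a_k$ at $x$.

A \emph{Harnack polynomial} is an irreducible $D\in\R[z,t]$ with a
two-dimensional Newton polygon, such that any two of its zeros in
$(\C^*)^2$ with the same $|z|$ and the same $|t|$ are equal or complex
conjugate. These polynomials define the (possibly singular) simple
Harnack curves \cite{mik,mr}. They exist for every lattice polygon, and
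they include the characteristic polynomials of periodic bipartite dimer
models \cite{kos,ko}. We use only the definition just given.

It is well understood that the zeros of $T_{k,m}$ accumulate on
$\Gamma_k$ as $m\to\infty$. The difficulty is to locate them for a
given $m$, and we do so by an induction that runs \emph{downward} in
$m$, on all $k$ at once. If the $\Gamma_k$ are real and in general
position, a count of sign changes in the spirit of \cite{ft} finds all
the zeros for large $m$ (Lemmas \ref{lem:count} and \ref{lem:asymp}).
The Desnanot--Jacobi identity then carries the count from $m$ to $m-1$
(Proposition \ref{prop:descent}). The step at level $k$ needs the
result at levels $k\pm1$, which is why the whole family \eqref{eq:T}
appears. The remaining cases are reached by approximation. Our main
results are the following, where $\hR=\R\cup\{\infty\}$.

\begin{thm}\label{thm:criterion}
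Suppose that
\begin{itemize}
\item[(A)] three of the numbers $|t_1(x)|,\dots,|t_n(x)|$ coincide for
only finitely many $x\in\R$, and
\item[(B)] either all exponents of $D$ at points of $\hR$ are integers,
or $D=P(t)+zQ(t)$ with $P$ and $Q$ coprime.
\end{itemize}
Then the following are equivalent.
\begin{itemize}
\item[(i)] $T_{k,m}$ is hyperbolic for all $0<k<n$ and all $m$.
\item[(ii)] For each $0<k<n$, $T_{k,m}$ is hyperbolic for infinitely
many $m$.
\item[(iii)] For every non-real $z$, the zeros of $D(z,\cdot)$ have
distinct moduli.
\end{itemize}
When these hold, the zeros of $T_{k,m}$ lie in $\Gamma_k$ for every
$m$, and their union over $m$ is dense in $\Gamma_k$.
\end{thm}

\begin{thm}\label{thm:harnack}
Suppose that the Newton polygon of $D$ is two-dimensional. Then $D$ is
a Harnack polynomial if and only if there is a sign $\sigma$ such that,
for all $0\le k\le n$ and all $m$, the zeros of $T_{k,m}$ lie on the
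half-line $R_k=\sigma(-1)^k[0,\infty)$. In this case the zeros of
$T_{k,m}$ lie in $\Gamma_k$, and their union over $m$ is dense in
$\Gamma_k$.

In particular, if $D$ is a Harnack polynomial and $a_0$ is constant,
then every polynomial $H_m$ generated by \eqref{eq:gen} is hyperbolic.
\end{thm}

To see how the earlier results fit in, let $P$ have only positive zeros
and $Q$ only negative zeros, with $PQ$ nonconstant. On every circle
about the origin, $|P(t)/Q(t)|$ increases strictly with $|\arg t|$.
Hence $P(t)+zt^rQ(t)$ is a Harnack polynomial. Theorem
\ref{thm:harnack} therefore contains the hyperbolicity statements of
\cite{ft,bs} for $P(t)+zt^r$, and it gives for all $m$ what \cite{ft2}
gives for such $P,Q$ and large $m$.

The Harnack property is invariant under invertible monomial
substitutions. Suppose that $D(x,y)$ is a Harnack polynomial with
$D(0,0)\ne0$, and that $p,q\ge1$ are coprime. Substituting $x=z^at^p$,
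$y=z^bt^q$ with $a,b\ge0$ and $aq-bp=1$, we find that the Taylor
coefficients of $1/D$ along \emph{any} line $pi+qj=m$ are the
coefficients of a hyperbolic polynomial. The choices $1-x-y$ and
$1-x-y-xy$ give the Pascal and Delannoy arrays.

Theorem \ref{thm:harnack} also characterizes Harnack polynomials by
their coefficients, for every Newton polygon. Characterizations of a
different form, for polygons of lattice width at most two or with one
interior lattice point, were found by Nisse \cite{nisse}. The
hyperbolicity of $T_{k,1}=a_k$ for a Harnack polynomial was proved by
Kornev \cite{kornev}.

If $D=t^r(b(t)-z)$, where $b$ is a Laurent polynomial, the zeros of the
$T_{k,m}$ are the eigenvalues and the generalized eigenvalues \cite{dk}
of the banded Toeplitz matrices with symbol $b$. The idea that a real
limiting spectrum should force real spectra in every size is due to
Shapiro and \v{S}tampach \cite{shs}, who considered the single curve
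$\Gamma_r$ (see also their later correction). Theorem
\ref{thm:criterion} proves such a statement when all the curves are
real and (A) holds. Barrios Rolan\'ia, Geronimo and L\'opez Lagomasino
\cite{bgl} found a class of symbols for which the $\Gamma_k$ are real
intervals, consecutive ones being disjoint. They observed numerically
that the generalized eigenvalues lie exactly on these intervals, and
Theorem \ref{thm:criterion} confirms this.

The next lemma shows that the hypotheses of Theorem
\ref{thm:criterion} are generic.

\begin{lem}\label{lem:generic}
Suppose that the Galois group of $D$ over $\C(z)$ is $S_n$, and that
the ratios $t_i/t_j$ are not all constant. Then no ratio $t_i/t_j$ with
$i\ne j$ is constant, and \textup{(A)} holds.
\end{lem}

\begin{proof}
Consider the integer vectors $v$ with $\sum v_j=0$ for which
$\prod t_j^{v_j}$ is constant. They span a proper invariant subspace of
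the standard representation of $S_n$, so $v=0$ is the only one. This
proves the first claim. If (A) fails, then on some real interval two
zeros $t_i,t_j$ that are not conjugate have the same modulus. If
$t_{i'}$ and $t_{j'}$ are their conjugates, then
$t_it_{i'}=t_jt_{j'}$ identically, which gives a vector $v\neq0$.
\end{proof}

All exponents are integers if $a_0,a_1$ are coprime, $a_{n-1},a_n$ are
coprime, and $\deg a_0=\deg a_n=\deg_zD$. Thus Theorem
\ref{thm:criterion} applies to all $D$ of a given bidegree outside a
proper algebraic subset. Sections 2 and 3 contain the proofs of the two
theorems, and Section 4 lists some questions that they leave open.

\section{The proof of Theorem \ref{thm:criterion}}

We first recall three classical identities. By the Jacobi--Trudi
formulas \cite[I.3]{mac}, both determinants in \eqref{eq:T} equal
\begin{equation}\label{eq:schur}
T_{k,m}=a_0^m\,s_{(m^k)}(-1/t_1,\dots,-1/t_n),
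\end{equation}
where $s_{(m^k)}$ is the Schur polynomial with $k$ rows of length $m$.
For $S\subset\{1,\dots,n\}$ put
$\Lambda_S=a_0\prod_{i\in S}(-1/t_i)$, and write
$\Lambda_k=\Lambda_{\{1,\dots,k\}}$. If the $t_j$ are distinct, finite
and nonzero, the Laplace expansion of the alternant in \eqref{eq:schur}
gives Widom's formula \cite{widom}
\begin{equation}\label{eq:widom}
T_{k,m}=\sum_{|S|=k}\Lambda_S^m\prod_{i\in S,\ j\notin S}
\Big(1-\frac{t_i}{t_j}\Big)^{-1}.
\end{equation}
Finally, the Desnanot--Jacobi identity for the matrix defining
$T_{k,m+1}$ reads
\begin{equation}\label{eq:DJ}
T_{k,m}^2=T_{k,m+1}T_{k,m-1}+T_{k-1,m}T_{k+1,m},
\qquad 0<k<n,\ m\ge1 .
\end{equation}
Since $T_{0,m}=a_0^m$ and $T_{n,m}=a_n^m$, the claims relating
$T_{k,m}$ to $\Gamma_k$ are trivial for $k=0,n$.

Write $D(z,t)=\prod_j(c_jt-d_j)$ with $t_j=d_j/c_j$. Then
$|\Lambda_k|=\prod_{j\le k}|c_j|\prod_{j>k}|d_j|$. It follows that
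$|\Lambda_k|$ is continuous on $\C$, and vanishes exactly where
$t_k=\infty$ or $t_{k+1}=0$. Such points belong to $\Gamma_k$. The
function
\[
u_k=\log|\Lambda_k|=\max_{|S|=k}\log|\Lambda_S|
\]
is subharmonic on $\C$, harmonic off $\Gamma_k$, and at most a multiple
of $\log|z|$ near infinity.

The following lemma is a version of the theorems of Schmidt and Spitzer
\cite{ss}, Beraha, Kahane and Weiss \cite{bkw}, and Duits and Kuijlaars
\cite{dk}. The normal families argument follows Sokal \cite{sokal}.

\begin{lem}\label{lem:limit}
Let $0<k<n$. Then $T_{k,m}\not\equiv0$ for large $m$. If an open disk
$U$ meets $\Gamma_k$, then $u_k$ is not harmonic in $U$, and $T_{k,m}$
has a zero in $U$ for all large $m$.
\end{lem}

\begin{proof}
By \eqref{eq:widom}, $m^{-1}\log|T_{k,m}|\to u_k$ at all but finitely
many points of the dense set $\C\setminus\Gamma_k$. This gives the
first claim. Suppose that $u_k$ is harmonic in $U$, and let
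$z_0\in U\cap\Gamma_k$. Then $\Lambda_k(z_0)\ne0$, so $t_k(z_0)$ and
$t_{k+1}(z_0)$ are finite and nonzero. The function
\[
\log|t_k/t_{k+1}|=u_{k-1}+u_{k+1}-2u_k
\]
is subharmonic and nonpositive in $U$, and it vanishes at $z_0$. Hence
it vanishes identically and $U\subset\Gamma_k$, contrary to our
standing assumption.

Suppose now that $T_{k,m}$ has no zero in $U$ for infinitely many $m$.
For these $m$ the functions $m^{-1}\log|T_{k,m}|$ are harmonic in $U$,
and they are at most $\log\sum_j|a_j|$ by Hadamard's inequality. A
subsequence therefore converges to a harmonic function. By continuity
the limit is $u_k$, a contradiction.
\end{proof}

We say that $D$ has \emph{property} (Z) if the zeros of $T_{k,m}$ lie
in $\Gamma_k$ for all $k$ and $m$. We call $D$ \emph{separated} if it
satisfies (A) and (iii). Note that (iii) says that
$\Gamma_1,\dots,\Gamma_{n-1}$ are real. Lemma \ref{lem:limit} gives the
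implication (ii)$\Rightarrow$(iii) and the density statement, and
(i)$\Rightarrow$(ii) is trivial. It remains to prove that a separated
polynomial satisfying (B) has property (Z). We start with two simple
observations.

\begin{lem}\label{lem:closed}
If $D$ is a limit of polynomials $D_\nu$ with property \textup{(Z)}, of
degree $n$ in $t$ and bounded degree in $z$, then $D$ has property
\textup{(Z)}.
\end{lem}

\begin{proof}
If $T_{k,m}\not\equiv0$, then by Hurwitz's theorem each of its zeros
$z_0$ is a limit of points $z_\nu\in\Gamma_k(D_\nu)$. The zeros of
$D_\nu(z_\nu,\cdot)$ converge in $\hC$ to those of $D(z_0,\cdot)$, so
$z_0\in\Gamma_k(D)$.
\end{proof}

Under (iii) the $t_j$ are meromorphic in the upper half-plane $\HH$.
For $i<j$ the ratio $t_i/t_j$ is holomorphic there, with modulus less
than one. Being algebraic, it extends continuously to $\HH\cup\hR$. On
the real axis we always use boundary values from $\HH$.

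\begin{lem}\label{lem:trivial}
If \textup{(iii)} holds and $\Gamma_k$ is finite for some $0<k<n$, then
all the $t_j$ are constant multiples of one rational function.
\end{lem}

\begin{proof}
The coefficients of $\prod_{i\le k<j}(y-t_i/t_j)$ are bounded and
holomorphic off $\Gamma_k$, hence constant. It follows that all the
ratios $t_i/t_j$ are constant in $\HH$. Then the moduli $|t_j|$ are
distinct off a finite set, so each $t_j$ is single-valued and therefore
rational.
\end{proof}

If $D$ is separated, then for all but finitely many real $x$ the zeros
are simple, finite and nonzero, and
\begin{equation}\label{eq:conj}
\text{two zeros of $D(x,\cdot)$ have the same modulus only if they are
conjugate.}
\end{equation}
Indeed, by (A) the only other possibility is a pair of real zeros
$\pm c$. If this occurred for infinitely many $x$, then $D(z,t)$ and
$D(z,-t)$ would have a common factor, contradicting (iii).

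A \emph{cluster} at $x\in\hC$ is a maximal set of zeros whose
expansions $c\zeta^e+\cdots$ at $x$ have the same $e$ and the same
$|c|$. Thus $t_j$ and $t_{j+1}$ lie in the same cluster at $x$ exactly
when $|t_j/t_{j+1}|\to1$ as $z\to x$. We call $D$ \emph{regular} if it
is separated, its exponents on $\hR$ are integers, and no cluster has
more than two members.

For the next three results we assume that $D$ is regular and $0<k<n$.
For $x\in\hR$ there is an integer $\nu(x)$ such that
$\Lambda_k=\zeta^{\nu(x)}(c+o(1))$, with $c\ne0$, as $z\to x$ in the
closed upper half-plane. At non-real points we put $\nu=0$. Since
$\nu(x)$ is an integer, the function
$\omega=\Lambda_k/\overline{\Lambda_k}$ extends to a continuous map
from $\hR$ to the unit circle. We call the components of the set
$\{\omega\ne1\}$ the \emph{bands of level $k$}, and we denote their
number by $b_k$. By \eqref{eq:conj}, with finitely many exceptions,
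$\omega=1$ off $\Gamma_k$ and $\omega=t_{k+1}/t_k\ne1$ on $\Gamma_k$.
Because clusters have at most two members, the closure of a band of
level $k$ does not meet any band of level $k\pm1$.

By \eqref{eq:schur} and the triangularity of Schur polynomials with
respect to the dominance order,
\[
F_{k,m}=T_{k,m}/\Lambda_k^m
\]
is a polynomial in the ratios $t_j/t_{j+1}$. It is therefore continuous
on $\HH\cup\hR$, and $\ord_xT_{k,m}-m\nu(x)\ge0$ for every $x\in\hC$.
If this number is positive, we call $x$ an \emph{essential zero} of
$T_{k,m}$ with that multiplicity. Any other zero of $T_{k,m}$ in $\C$
is a zero of $\Lambda_k$, and so it lies in $\Gamma_k$. We also put
$F_{0,m}=F_{n,m}=1$.

\begin{lem}\label{lem:count}
On each band of level $k$ we have $\omega=e^{2i\theta}$, where $\theta$
runs monotonically through $(0,\pi)$. If $T_{k,m}\not\equiv0$, then it
has exactly $mb_k$ essential zeros, counted with multiplicity.
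\end{lem}

\begin{proof}
The function $t_{k+1}/t_k$ has modulus greater than one in $\HH$, and
modulus one on a band. By the Cauchy--Riemann equations, $\arg\omega$
decreases strictly along the band. Thus $\omega$ makes one clockwise
turn on each band, and its winding number along $\hR$ is $-b_k$.

Put $d=-\sum_{x\in\hR}\nu(x)$. The function
$\Lambda_k(z)(z+i)^{-d}\prod_{x\in\R}(z-x)^{-\nu(x)}$ is continuous and
zero-free on $\HH\cup\hR$, so its winding number along $\hR$ is zero.
Hence $\omega$ has the winding number of $((x+i)/(x-i))^d$, which is
$-d$. We conclude that $d=b_k$. The orders of a rational function on
$\hC$ add up to zero, so the number of essential zeros is $md$.
\end{proof}

On a band of level $k$ we define $G_{k,m}=e^{im\theta}F_{k,m}$. Near a
point $x$ of the band,
\[
G_{k,m}=\frac{\zeta^{-m\nu(x)}T_{k,m}}
{(\zeta^{-\nu(x)}\Lambda_ke^{-i\theta})^m},
\]
and the denominator is real, continuous and nonzero. Therefore
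$G_{k,m}$ is real and continuous, its zeros are the essential zeros of
$T_{k,m}$ in the band, and it changes sign at the simple ones. Since
$\Lambda_{k-1}\Lambda_{k+1}/\Lambda_k^2=t_k/t_{k+1}=e^{-2i\theta}$ on
the band, \eqref{eq:DJ} becomes
\begin{equation}\label{eq:G}
G_{k,m}^2=G_{k,m+1}G_{k,m-1}+F_{k-1,m}F_{k+1,m}.
\end{equation}

\begin{lem}\label{lem:asymp}
For all large $m$, each band of level $k$ contains $m$ zeros of
$G_{k,m}$ at which the values of $G_{k,m-1}$ are nonzero and alternate
in sign.
\end{lem}

\begin{proof}
Write $t_k=\tau/y$ and $t_{k+1}=\tau y$, where $y=e^{i\theta}$ and
$\tau$ is real. Put $\alpha_i=t_i/\tau$ for $i<k$, and
$\beta_j=\tau/t_j$ for $j>k+1$. These functions are continuous on the
band, and each of the two families is invariant under conjugation.
Clusters have at most two members, so by compactness there is a
$\kappa\in(0,1)$ with $|\alpha_i|,|\beta_j|\le\kappa^3$ on the whole
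band. Let
\[
E(y)=\prod_i(1-\alpha_iy)\prod_j(1-\beta_jy),\qquad
W=\prod_{i,j}(1-\alpha_i\beta_j)^{-1}>0 .
\]
In \eqref{eq:widom}, the sets $S=\{1,\dots,k\}$ and
$S=\{1,\dots,k-1,k+1\}$ contribute to $G_{k,m}$ the quantity
\begin{equation}\label{eq:main}
\frac{W}{y-y^{-1}}\left(\frac{y^{m+1}}{E(1/y)}
-\frac{y^{-m-1}}{E(y)}\right).
\end{equation}

To estimate the remainder, regard $\alpha_i$, $\beta_j$ and $y$ as
independent complex variables. Let $\kappa\le|y|\le\kappa^{-1}$, and
let the $\alpha_i$ and $\beta_j$ range over closed disks about the
origin with distinct radii in $(\kappa^3,\kappa^2)$. By
\eqref{eq:schur}, $G_{k,m}$ is a polynomial in
$\alpha_i,\beta_j,y^{\pm1}$. The singularities of \eqref{eq:main} at
$y=\pm1$ are removable. Hence the remainder is holomorphic on this
product domain.

On the distinguished boundary the numbers
$\alpha_i,\ y^{\pm1},\ 1/\beta_j$ have distinct moduli, so the products
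in \eqref{eq:widom} are bounded there. For each remaining $S$, the
quotient $\Lambda_S/(\Lambda_ky^{-1})$ is a nonempty product of some
$\alpha_i$ and $\beta_j$, multiplied by $1$ or $y^{\pm1}$. Its modulus
is at most $\kappa$. By the maximum principle the remainder is
$O(\kappa^m)$ throughout the domain.

We conclude that, uniformly on the band,
\begin{equation}\label{eq:asymp}
G_{k,m}=C\,\frac{\sin((m+1)\theta+\eta)}{\sin\theta}+O(\kappa^m),
\end{equation}
where $C=W/|E(e^{i\theta})|$ lies between two positive constants, and
$\eta=\im\log E(e^{i\theta})$. Here $\log E$ is a real power series
without constant term, uniformly bounded for $|y|\le\kappa^{-1}$.
Therefore $\eta\to0$ at both ends of the band, and
$\Theta=(m+1)\theta+\eta$ runs continuously between $0$ and $(m+1)\pi$.

Choose successive non-overlapping arcs $J_1,\dots,J_m$ of the band such
that, on $J_h$, $\Theta$ goes from $(h-\frac12)\pi$ to $(h+\frac12)\pi$
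and stays between these values. For large $m$, \eqref{eq:asymp} shows
that $G_{k,m}$ has opposite signs at the ends of $J_h$, and so it has a
zero $x_h$ inside. At $x_h$ we have
$\sin\Theta/\sin\theta=O(\kappa^m)$. Applying \eqref{eq:asymp} with
$m-1$ in place of $m$, we get
\[
G_{k,m-1}(x_h)=C\Big(\cos\theta\,\frac{\sin\Theta}{\sin\theta}
-\cos\Theta\Big)+O(\kappa^m)=(-1)^{h+1}C+O(\kappa^m).\qedhere
\]
\end{proof}

We now come to the central step, the passage from large $m$ to all $m$.

\begin{prop}\label{prop:descent}
Every regular polynomial has property \textup{(Z)}.
\end{prop}

\begin{proof}
If $b_k=0$ for some $k$, then $\Gamma_k$ is finite. By Lemma
\ref{lem:trivial} every $T_{j,m}$ is then a constant multiple of
$\Lambda_j^m$, and (Z) holds. So assume that $b_k\ge1$ for all $0<k<n$.

Let $(\mathrm P_m)$ be the statement that the conclusion of Lemma
\ref{lem:asymp} holds for this $m$ and for all $0<k<n$. It is true for
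large $m$. We claim that $(\mathrm P_m)$ implies $(\mathrm P_{m-1})$
when $m\ge2$ and no $T_{k,m}$ vanishes identically.

By $(\mathrm P_m)$ and Lemma \ref{lem:count}, $G_{k,m}$ has exactly $m$
zeros in each band of level $k$, and they are simple. Also
$T_{k,m-1}\not\equiv0$, and $G_{k,m-1}$ has a zero strictly between any
two consecutive zeros of $G_{k,m}$. This accounts for $(m-1)b_k$
essential zeros of $T_{k,m-1}$, and by Lemma \ref{lem:count} there are
no others. Hence, for every $k$,
\begin{equation}\label{eq:inbands}
\text{all essential zeros of $T_{k,m-1}$ lie in bands of level $k$.}
\end{equation}

Now fix a band of level $k$. It meets no band of level $k\pm1$.
Applying \eqref{eq:inbands} at those levels, we see that
$F_{k-1,m-1}F_{k+1,m-1}$ does not vanish on the band. This product is
continuous, and it is real by \eqref{eq:G}, so it has constant sign. At
the $m-1$ zeros of $G_{k,m-1}$, equation \eqref{eq:G} gives
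\[
G_{k,m}\,G_{k,m-2}=-F_{k-1,m-1}F_{k+1,m-1}.
\]
The signs of $G_{k,m}$ alternate at these points, since exactly one
simple zero of $G_{k,m}$ lies between any two consecutive ones. Hence
the signs of $G_{k,m-2}$ alternate as well. This proves
$(\mathrm P_{m-1})$.

By downward induction, \eqref{eq:inbands} holds for all $m\ge2$. The
finite points of the bands of level $k$ lie in $\Gamma_k$, and so do
the zeros that are not essential.
\end{proof}

We next approximate separated polynomials by regular ones, which
requires a description of their clusters. We allow arbitrary exponents
here, since they are needed in Section 3.

Let $D$ be separated, and let $\cC$ be a cluster with $N$ members at a
point $x\in\hR$. Write its exponent as $q/p$ in lowest terms, with
$p\ge1$. Choose integers $p',q'$ with $pp'+qq'=1$, taking
$(p',q')=(1,0)$ if $p=1$, and put
\[
s=t^p\zeta^{-q},\qquad w=t^{q'}\zeta^{p'},\qquad\text{so that}\qquad
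\zeta=w^ps^{-q'},\qquad t=w^qs^{p'}.
\]
Two points have the same $(|\zeta|,|t|)$ if and only if they have the
same $(|w|,|s|)$. Write $D=w^M\widetilde D(w,s)$, where $\widetilde D$
is a polynomial in $w,s^{\pm1}$ and the \emph{edge polynomial}
$\widetilde D(0,s)$ is not identically zero. The members of $\cC$ are
those zeros for which, as $\zeta\to0$, the point $(w,s)$ tends to
$(0,s_0)$, where $s_0$ is a zero of the edge polynomial on a certain
circle $|s|=\mathrm{const}>0$. We call these $s_0$ the \emph{edge
zeros} of $\cC$.

\begin{lem}\label{lem:structure}
If $N\ge2$, then $\cC$ is of one of the following types.
\begin{itemize}
\item[(I)] There is only one edge zero $s_0$. It is real, and
$\partial_w\widetilde D(0,s_0)\ne0$. Each of the two extreme members of
$\cC$ is real on one side of $x$.
\item[(II)] $N=2$, $p=1$, and the edge zeros are simple, non-real and
conjugate.
\item[(III)] $N=2$, $p=1$, and there is one edge zero, which is real
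and double.
\end{itemize}
In types \textup{(II)} and \textup{(III)}, the ratio $\chi(\zeta)$ of
the two members is holomorphic at $0$ and unimodular on the real axis,
and $\chi'(0)\ne0$.
\end{lem}

\begin{proof}
By \eqref{eq:conj}, on short intervals on the two sides of $x$,
conjugation permutes the $t_j$ by products $\sigma_+$ and $\sigma_-$ of
disjoint transpositions $(j,j+1)$. The orbits of the group they
generate are intervals of indices, each contained in a cluster. For an
orbit $B$, the product $\pi_B=\prod_{j\in B}t_j$ is real on both sides
of $x$, so by reflection it is meromorphic at $x$. If $\cC$ contained
two orbits $B<B'$, then $\pi_B^{|B'|}/\pi_{B'}^{|B|}$ would have
modulus one at $x$ and modulus less than one off the real axis. This
contradicts the maximum principle, so $\cC$ is a single orbit. We
number its members $1,\dots,N$.

Suppose that a transposition of $\cC$ occurs in both $\sigma_+$ and
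$\sigma_-$. Then $N=2$, and the two members are meromorphic at $x$ and
conjugate on the real axis. Their ratio is unimodular on the axis and
has modulus less than one in $\HH$, so $\chi'(0)\ne0$. This gives types
(II) and (III).

Otherwise the transpositions $(1,2),(2,3),\dots$ belong alternately to
$\sigma_+$ and $\sigma_-$. In particular each of the members $1$ and
$N$ is real on one side of $x$. Analytic continuation around $x$ passes
through $2N$ half-disks, which carry the members
$1,2,\dots,N,N,\dots,2,1$ in this order. Thus $\cC$ is a single branch
\[
\zeta=\pm u^N,\qquad t=u^{Nq/p}g(u),\qquad g(0)\ne0,
\]
where $g$ is holomorphic and real on the real axis, and the $j$-th
member corresponds to $(j-1)\pi/N<|\arg u|<j\pi/N$.

On the $N$ points $u$ over a non-real $\zeta$, therefore, $\log|g(u)|$
increases strictly with $|\arg u|$. The numbers $\cos\arg u$ decrease
strictly with $|\arg u|$, and their sum is zero. Chebyshev's sum
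inequality gives $\sum\log|g(u)|\cos\arg u<0$. Integrating over
$\arg\zeta$, we obtain for small $\rho>0$
\[
0>\int_{-\pi}^{\pi}\log|g(\rho e^{i\phi})|\cos\phi\,d\phi
=\pi\rho\,\re\frac{g'(0)}{g(0)} .
\]
Hence $g'(0)\neq0$, and $s=\pm g(u)^p$ is a local coordinate on the
branch. Near $(0,s_0)$ the curve $\widetilde D=0$ is thus the graph of
a holomorphic function $w=\varphi(s)$. Since $\widetilde D$ has no
repeated factor, $\partial_w\widetilde D(0,s_0)\ne0$.
\end{proof}

Let $D_\nu\to D$ be a sequence of real Laurent polynomials of bounded
degrees. We say that it \emph{splits} $\cC$ if $w^{-M}D_\nu$ contains
no negative power of $w$, and if for large $\nu$ the zeros of its edge
polynomial near each real edge zero of $\cC$ are real and simple. By
Hurwitz's theorem, for small $\zeta\ne0$ and large $\nu$, exactly $N$
zeros of $D_\nu(z,\cdot)$ then have $s$ close to an edge zero of $\cC$.
We denote this group of zeros by $\cC_\nu$. Groups that come from
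different clusters have different moduli, in the same order as the
clusters.

\begin{lem}\label{lem:persist}
Suppose that $N\ge2$ and that $D_\nu$ splits $\cC$. There is a
punctured disk $U$ about $x$ such that, for all large $\nu$ and all
$z\in U$, no three members of $\cC_\nu$ have the same modulus, and two
of them do only if $z$ is real. If $\cC$ is of type \textup{(I)}, then
each of the ordered moduli of $\cC_\nu$ is strictly monotone on every
semicircle $\{|\zeta|=\rho,\ \im z\ge0\}$ in $U$.
\end{lem}

\begin{proof}
We consider the three types in turn.

\subsection*{Case 1: type (I)}
Replacing $s$ by $-s$ if necessary, assume that $s_0>0$. By the
Implicit Function Theorem, in a fixed neighborhood of $(0,s_0)$ the
curve $w^{-M}D_\nu=0$ is a graph $w=\varphi_\nu(s)$, where
$\varphi_\nu\to\varphi$. The zeros $s_1,\dots,s_\mu$ of $\varphi_\nu$
are real and tend to $s_0$, and $\mu\ge1$. So
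$\varphi_\nu=\pm e^{h_\nu}\prod(s-s_i)$, where the $h_\nu$ are
holomorphic, uniformly bounded, and real on the real axis. For
$s=|s|e^{i\phi}$ with $\im s>0$ we have
\begin{equation}\label{eq:mono}
\frac{\partial}{\partial\phi}\log|\varphi_\nu(s)|
=\sum_{i=1}^{\mu}\frac{s_i\,\im s}{|s-s_i|^2}-\im\big(sh_\nu'(s)\big)
\ \ge\ \im s
\end{equation}
in a sufficiently small disk about $s_0$, because
$\im(sh'_\nu)=O(\im s)$.

Thus $|w|$ increases strictly with $|\arg s|$ when $|s|$ is fixed. It
follows that two points of the graph with the same $(|\zeta|,|t|)$ are
equal or conjugate. The members of $\cC_\nu$ correspond, with
multiplicities, to the solutions $s$ of
$\varphi_\nu(s)^ps^{-q'}=\pm\zeta$. By \eqref{eq:mono}, non-real
solutions are simple and real ones are at most double. This proves the
first claim. Moreover, each ordered modulus is continuous and injective
on the semicircle, which proves the second.

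\subsection*{Case 2: type (II)}
The edge zeros are simple, so the ratio $\chi_\nu$ of the two members
of $\cC_\nu$ is holomorphic in a fixed disk, is unimodular on the real
axis, and tends to $\chi$. In a smaller disk it is univalent for large
$\nu$. Since $\chi_\nu(\bar\zeta)=1/\overline{\chi_\nu(\zeta)}$, the
equality $|\chi_\nu(\zeta)|=1$ forces $\zeta=\bar\zeta$.

\subsection*{Case 3: type (III)}
Let $s',s''$ be the values of $s$ at the two members, and put
$\psi_\nu=(s'-s'')^2/(s's'')$. This function is holomorphic in a fixed
disk and real on the real axis, and $|s'|=|s''|$ if and only if
$\psi_\nu\in[-4,0]$. By the splitting hypothesis $\psi_\nu(0)>0$. The
limit of $\psi_\nu$ is $\chi+\chi^{-1}-2=-c\zeta^2+\cdots$, where
$c>0$. Fix a small $\rho>0$. By Rouch\'e's theorem there is a
$\gamma>0$ such that, for large $\nu$, the function $\psi_\nu$ takes
each value in $[-\gamma,0]$ exactly twice in $|\zeta|<\rho$, and
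$\psi_\nu(\pm\rho)<-\gamma$. By the Intermediate Value Theorem both
solutions are real. It remains to take $U$ so small that
$|\psi_\nu|<\gamma$ in $U$ for large $\nu$.
\end{proof}

All clusters can be split at once by the Gaussian multiplier sequence,
which Kornev \cite{kornev} also applies to Harnack polynomials. We put
\[
D_\epsilon(z,t)=\sum_{k=0}^ne^{-\epsilon k^2}a_k(z)t^k .
\]

\begin{lem}\label{lem:heat}
Let $\sum_lc_ls^l$ be a real Laurent polynomial with a real zero
$s_0\ne0$, and let $k_l=k_0+pl$ with $p\ge1$. For small $\epsilon>0$,
the zeros of $\sum_le^{-\epsilon k_l^2}c_ls^l$ near $s_0$ are real and
simple. Consequently $D_\epsilon$ splits every cluster of $D$ as
$\epsilon\downarrow0$.
\end{lem}

\begin{proof}
Put $s=s_0e^{pv}$ and $h(v)=\sum_lc_ls_0^le^{k_lv}=cv^\mu+\cdots$, with
$c\ne0$. Up to the factor $e^{k_0v}$, the perturbed polynomial is
$e^{-\epsilon\partial^2}h$, and
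\[
\epsilon^{-\mu/2}\big(e^{-\epsilon\partial^2}h\big)(\sqrt\epsilon\,\xi)
\longrightarrow c\,e^{-\partial^2}\xi^\mu
\]
locally uniformly. The limit is a rescaled Hermite polynomial, which
has $\mu$ real simple zeros. For the last claim, note that the term
$s^l$ of an edge polynomial comes from the power $t^{Mq'+pl}$.
\end{proof}

\begin{prop}\label{prop:integer}
A separated polynomial whose exponents on $\hR$ are integers has
property \textup{(Z)}.
\end{prop}

\begin{proof}
Near a non-real point, the zeros of $D_\epsilon$ have distinct moduli
for small $\epsilon$, by continuity. Near a point $x\in\hR$ we apply
Lemmas \ref{lem:persist} and \ref{lem:heat} to each cluster. At $x$
itself, since $p=1$, clusters of types (I) and (III) break up into
clusters with one member, and those of type (II) keep two members.
Finitely many of these neighborhoods cover $\hC$, and $D_\epsilon$ has
the same exponents as $D$. Hence $D_\epsilon$ is regular for small
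$\epsilon>0$. The result follows from Proposition \ref{prop:descent}
and Lemma \ref{lem:closed}.
\end{proof}

The next proposition completes the proof of Theorem
\ref{thm:criterion}.

\begin{prop}\label{prop:linear}
A separated polynomial $D=P(t)+zQ(t)$, with $P$ and $Q$ coprime, has
property \textup{(Z)}.
\end{prop}

\begin{proof}
We may assume that $n\ge2$. The $t_j(z)$ are the preimages of $z$ under
$f=-P/Q$. There are arbitrarily small real $\alpha$ such that
$t_1=\alpha$ and $|t_1|<|t_2|$ at $z=f(\alpha)$. Indeed, if $0$ is not
a critical point of $f$, we take $\alpha=0$. Otherwise the zeros that
tend to $0$ as $z\to f(0)$ form a cluster of type (I), and we take for
$\alpha$ a value of $t_1$ on the side where $t_1$ is real. In the same
way, there are arbitrarily small real $\beta$ such that $t_n=1/\beta$
and $|t_{n-1}|<|t_n|$ at $z=f(1/\beta)$. Let
\[
D^*(z,t)=(1+\beta t)^nD\Big(z,\frac{t+\alpha}{1+\beta t}\Big),
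\qquad\text{with zeros}\qquad
t_j^*=\frac{t_j-\alpha}{1-\beta t_j}.
\]
The corresponding rational function $f^*$ has no critical point at $0$
or $\infty$. Hence all exponents of $D^*$ are integers. Also, no ratio
$t_i^*/t_j^*$ with $i\ne j$ is constant, since $f^*(ct)\equiv f^*(t)$
forces $c=1$. By Proposition \ref{prop:integer} and Lemma
\ref{lem:closed}, it suffices to show that $D^*$ is separated.

Consider
\[
V(z)=\max\Big(1,\ \max_{i<j}|t_i^*/t_j^*|\Big).
\]
By the choice of $\alpha$ and $\beta$, the zeros $t_2,\dots,t_n$ stay
away from $\alpha$, and $t_1,\dots,t_{n-1}$ stay away from $1/\beta$.
Hence $V$ is bounded. It is subharmonic off the real axis. Let $x$ be a
real point at which the zeros are simple and \eqref{eq:conj} holds.
Near $x$, the pairs of zeros that have different moduli at $x$
contribute moduli of holomorphic functions to $V$. A conjugate pair
contributes $\max(1,|t_k^*/t_{k+1}^*|)$. This function is continuous,
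is subharmonic off the axis, and takes its minimum value $1$ on the
axis, so it too is subharmonic.

Thus $V$ is bounded and subharmonic off a finite set, and so it is
constant. No ratio $t_i^*/t_j^*$ is constant, hence $V\equiv1$ and
$|t_1^*|<\dots<|t_n^*|$ in $\HH$. This is (iii) for $D^*$.

If (A) failed for $D^*$, then on some real interval we would have
$|t_k^*|=|t_{k+1}^*|$ for two zeros that are not conjugate. By
\eqref{eq:conj} for $D$, their conjugates are $t_i^*$ and $t_j^*$ with
$i\le k<j$. Then $t_i^*t_k^*=t_{k+1}^*t_j^*$ identically, which is
impossible in $\HH$.
\end{proof}

\section{The proof of Theorem \ref{thm:harnack}}

We first express the Harnack property in terms of the sets $\Gamma_k$.
For the necessity of the condition below, see also
\cite[Theorem 15.7]{nisse}. A \emph{semicircle} will mean a set
$\{|z|=\rho,\ \im z\ge0\}$ with $\rho>0$.

\begin{lem}\label{lem:halflines}
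Every Harnack polynomial satisfies our standing assumptions. A
polynomial $D$ that satisfies them and has a two-dimensional Newton
polygon is a Harnack polynomial if and only if, for some sign $\sigma$,
we have $\Gamma_k\subset R_k$ for all $0\le k\le n$. In this case
$|t_k|$ increases strictly along every semicircle, from its end on
$R_{k-1}$ to its end on $R_k$.
\end{lem}

\begin{proof}
Let $D$ be a Harnack polynomial. By irreducibility, $a_0\not\equiv0$
and the $a_k$ have no common zero. By definition, a non-real point of
$\Gamma_k$ is a zero of $a_0a_n$ or of the discriminant, so there are
finitely many such points. On a semicircle the continuous function
$|t_k|$ takes no value in $(0,\infty)$ twice, and it takes the values
$0$ and $\infty$ finitely often. Hence it is strictly monotone. By
continuity the direction does not depend on the radius.

Let $0<k<n$. The set $\Gamma_k$ is infinite, for otherwise
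$\prod_{j\le k}(t-t_j)$ would be a factor of $D$ over $\R(z)$. So it
contains a real point $x\ne0$ at which $t_k$ and $t_{k+1}$ are simple,
non-real and conjugate. Near $x$ we may continue $t_k$ across the axis,
and then $t_{k+1}(z)=\overline{t_k(\bar z)}$. The derivatives of
$\log|t_k|$ and $\log|t_{k+1}|$ at $x$ in the direction of $\HH$ are
therefore opposite. Their difference is negative, because
$|t_k/t_{k+1}|$ equals one on the axis and is less than one above it.

Thus, on every semicircle, $|t_k|$ decreases and $|t_{k+1}|$ increases
as we move away from the half-line containing $x$. It follows that
$\Gamma_k$ lies on this half-line, and that these half-lines alternate
with $k$. Finally, $|t_1|$ can vanish only at the end of a semicircle
where it is smallest, and $|t_n|$ can be infinite only at the end where
it is largest. This settles the cases $k=0,n$.

Conversely, suppose that $\Gamma_k\subset R_k$ for all $k$. We claim
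that $\Gamma_k$ is infinite for $0<k<n$. Otherwise $t_j=c_jr(z)$ with
$r$ rational, by Lemma \ref{lem:trivial}. The zeros and poles of $r$ in
$\C$ lie in $\Gamma_0\cap\Gamma_1$ or $\Gamma_{n-1}\cap\Gamma_n$, hence
at $0$. So $r$ and $a_0$ are monomials, and the Newton polygon is a
segment, a contradiction. If $n=1$, the hypothesis on the polygon shows
that $\Gamma_0\cup\Gamma_1\not\subset\{0\}$.

A subharmonic function of logarithmic growth is, up to a constant, the
potential of its Riesz measure \cite[\S4.2]{hk}. Hence
\[
u_k(z)=\mathrm{const}+\int\log\frac{|z-x|}{1+|x|}\,d\mu_k(x),
\]
and by Lemma \ref{lem:limit} the support of $\mu_k$ is $\Gamma_k$. So
$u_k$ increases along semicircles as we move away from $R_k$, and it
does so strictly unless $\Gamma_k\subset\{0\}$. Therefore
$\log|t_k|=u_{k-1}-u_k$ increases strictly from $R_{k-1}$ to $R_k$.

On each semicircle, the maximum of $|t_k|$ and the minimum of
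$|t_{k+1}|$ are now attained at the same end. Hence two distinct zeros
of $D$ in $(\C^*)^2$ with $\im z\ge0$ and the same $(|z|,|t|)$ must be
$(x,t_k)$ and $(x,t_{k+1})$ for some $x\in\Gamma_k\setminus\{0\}$. No
third zero of $D(x,\cdot)$ has this modulus, so these two are either
conjugate or both real. If they were both real, their ratio would be
holomorphic near $x$ and its modulus would have a maximum there, which
is impossible. So they are conjugate.

It remains to check irreducibility. Since $\Gamma_k$ is infinite, $t_k$
and $t_{k+1}$ are simple and conjugate at some real point. A real
factor of $D$ that vanishes on one of these two branches therefore
vanishes on the other. Hence $D$ is irreducible in $\R[z,t]$.
\end{proof}

The ``if'' part of Theorem \ref{thm:harnack} follows from Lemmas
\ref{lem:limit} and \ref{lem:halflines}. For the rest, it suffices to
prove that Harnack polynomials have property (Z).

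Let $D$ be a Harnack polynomial. Since
$\Gamma_k\cap\Gamma_{k+1}\subset\{0\}$, it is separated. At a point
$x\in\R\setminus\{0\}$, at most one $t_j$ vanishes and at most one is
infinite, so the exponents at $x$ are integers. The exponents at $0$
and $\infty$ are given by the directions of the edges of the Newton
polygon, and they need not be integers. We shall enlarge the polygon,
one lattice point at a time, until they are. This is a simple instance
of Viro's patchworking (see \cite{mik}), which we verify directly.
Laurent polynomials that differ by a monomial factor are identified. A
point is \emph{beyond} an edge if the line through that edge strictly
separates the point from the interior of the polygon.

\begin{lem}\label{lem:enlarge}
Let $D$ be a Harnack polynomial with Newton polygon $\Delta$.
\begin{itemize}
\item[(a)] $D_\epsilon$ is a Harnack polynomial for small
$\epsilon>0$.
\item[(b)] Suppose that a lattice point $v$ is beyond exactly one edge
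of $\Delta$, at lattice distance one from the line through it. Then $D$
is a limit of Harnack polynomials whose Newton polygon is the convex
hull of $\Delta\cup\{v\}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By Lemma \ref{lem:halflines} and compactness, it is enough to show
that every $x\in\hC$ has a neighborhood in which
$\Gamma_k(D_\epsilon)\subset R_k$ for small $\epsilon$. The sets
$\Gamma_0$ and $\Gamma_n$ do not change, and for non-real $x$ the claim
follows by continuity. For real $x\ne0$, the set $\Gamma_k(D_\epsilon)$
can come near $x$ only if $x\in\Gamma_k\subset R_k$, and then it is
real near $x$ by Lemmas \ref{lem:persist} and \ref{lem:heat}.

Let $x\in\{0,\infty\}$. Each $\Gamma_k$ lies on one side of $x$, so
every cluster with $N\ge2$ is of type (I). By Lemma \ref{lem:persist},
the perturbed moduli in such a cluster are strictly monotone on the
semicircles near $x$. On one fixed semicircle their directions are the
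same as for $D$ once $\epsilon$ is small, and by continuity the
directions do not depend on the radius. Hence $|t_k|=|t_{k+1}|$ is
possible only on $R_k$.

(b) After an invertible monomial substitution, the given edge is the
Newton polygon of $a_0$, and $v$ corresponds to a monomial $z^jt^{-1}$.
The zeros of $a_0$ are real. Applying (a) with $z$ and $t$
interchanged, and using Lemma \ref{lem:heat}, we may assume that its
nonzero zeros are simple. The function $z^j/\Lambda_1$ is real,
continuous and nonzero on $R_0\setminus\{0\}$. Let $\delta_\nu$ have
the same sign as this function, and put
\[
D_\nu=D_{\epsilon_\nu}+\delta_\nu z^jt^{-1},\qquad
\epsilon_\nu\downarrow0,\quad\delta_\nu\to0 .
\]

The added term brings no negative power of $w$ into $w^{-M}D_\nu$ for a
cluster at $0$ or $\infty$, because $v$ is beyond no other edge. The
same is true for a cluster with $N\ge2$ at a real $x\ne0$, because its
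exponent is zero. Only finitely many clusters have a multiple edge
zero. By Lemma \ref{lem:heat}, if $\delta_\nu\to0$ fast enough, then
$D_\nu$ splits all the clusters just mentioned.

The polynomial $tD_\nu$ has $n+1$ zeros in $t$. We must show that
$\Gamma_{k+1}(tD_\nu)\subset R_k$ for $0\le k\le n$ and large $\nu$.
Since $\Gamma_0(tD_\nu)\subset\{0\}$, Lemma \ref{lem:halflines} will
then finish the proof. Again we work near a point $x\in\hC$.

\subsection*{Case 1: $x\in\C^*$ and $a_0(x)\ne0$}
The new zero is close to $0$, and it is smaller than all the others.
The other $n$ zeros are treated as in (a).

\subsection*{Case 2: $x\in\{0,\infty\}$}
The $n$ zeros that come from the clusters of $D$ are treated as in (a).
Their moduli are comparable to $|t_1|,\dots,|t_n|$. From the product of
all $n+1$ zeros we see that the remaining one is
$O(\delta_\nu z^j/a_0)$. Since $v$ is not beyond the edge that
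corresponds to $t_1$, we have $z^j/t_1=O(a_0)$. So the remaining zero
is $O(\delta_\nu t_1)$, and it is smaller than all the others.

\subsection*{Case 3: $x\in\C^*$ and $a_0(x)=0$}
Here $x\in R_0$ and $x\notin\Gamma_1$. Exactly two zeros are close to
$0$, and the others are treated as in (a). By the Weierstrass
Preparation Theorem these two are the zeros of
$t^2+\phi_\nu(z)t+\delta_\nu\gamma_\nu(z)$. Here $\phi_\nu\to-t_1$ and
$\gamma_\nu\to z^j/\Lambda_1$ are holomorphic near $x$ and real on the
real axis. The two zeros have the same modulus only if
$\phi_\nu^2/(\delta_\nu\gamma_\nu)\in[0,4]$. In that case
$\phi_\nu/\sqrt{\gamma_\nu\operatorname{sgn}\delta_\nu}$ is real. This
function is real on the real axis, by the choice of the sign of
$\delta_\nu$. It is univalent in a fixed disk about $x$ for large
$\nu$, because $t_1$ has a simple zero at $x$. Hence $z$ is real, and
$z\in R_0$.
\end{proof}

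We place the monomial $z^it^j$ at the point $(i,j)$. The \emph{height}
of an edge is the number $p\ge0$ such that $(q,p)$ is a primitive
vector along it. The exponents at $0$ and $\infty$ are integers exactly
when all edges have height at most one.

\begin{lem}\label{lem:polygon}
If a lattice polygon $\Delta$ has an edge of height at least two, then
the smallest axis-parallel rectangle containing $\Delta$ contains a
point $v$ as in Lemma \ref{lem:enlarge}\textup{(b)}.
\end{lem}

\begin{proof}
Take an edge of maximal height $p\ge2$, going from $A$ to
$B=A+\ell(q,p)$. The Farey neighbors of $q/p$ give a decomposition
$(q,p)=f_1+f_2$, where $f_1,f_2$ form a basis of $\mathbb Z^2$, have
positive second coordinates, and lie in the rectangle with diagonal
$(q,p)$. They point to opposite sides of the edge. Number them so that
$v=A+f_1$ is beyond the edge. Then $v$ is at lattice distance one from
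its line.

The edges that $v$ is beyond form a chain, so we need only examine the
two adjacent edges. If $v$ were beyond the other edge at $A$, the
direction of that edge would lie strictly between $f_1$ and $(q,p)$. If
$v$ were beyond the other edge at $B$, the direction of that edge would
lie strictly between $(q,p)$ and $B-v$. Each of these two pairs is a
basis of $\mathbb Z^2$ with positive second coordinates. In either case
the adjacent edge would have height greater than $p$, a contradiction.
\end{proof}

We can now finish the proof of Theorem \ref{thm:harnack}. Starting from
a Harnack polynomial $D$, apply Lemmas \ref{lem:polygon} and
\ref{lem:enlarge} repeatedly. The polygon grows inside a fixed
rectangle, so the process stops. Hence $D$ is a limit of Harnack
polynomials of the same bidegree, all of whose exponents on $\hR$ are
integers. These have property (Z) by Proposition \ref{prop:integer},
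and so does $D$ by Lemma \ref{lem:closed}. Since $\Gamma_k\subset R_k$,
and density was shown in Lemma \ref{lem:limit}, the theorem follows.
\qed

\section{Open problems}

Hypothesis (B) enters only through the approximation by regular
polynomials. We have removed the integrality assumption for
denominators of degree one in $z$ and for Harnack polynomials, but not
in general.

\begin{problem}
Does Theorem \ref{thm:criterion} hold without hypothesis \textup{(B)}?
\end{problem}

Our theorems characterize the hyperbolicity of the whole family
\eqref{eq:T}. For the single sequence $\{H_m\}$ they give sufficient
conditions, and we do not claim that these are necessary. Lemma
\ref{lem:limit} gives the necessary condition $\Gamma_1\subset\R$.

\begin{problem}
Find conditions on $\Gamma_2,\dots,\Gamma_{n-1}$, weaker than reality,
which together with $\Gamma_1\subset\R$ make every $H_m$ hyperbolic.
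\end{problem}

Finally, $1-2zt+t^2$ generates the Chebyshev polynomials through its
reciprocal, and the Gegenbauer polynomials through its other negative
powers. We know of no substitute for \eqref{eq:DJ} for such powers.

\begin{problem}
Let $D$ be a Harnack polynomial with $a_0=1$, and let $\alpha>0$. Are
all the polynomials generated by $D(z,t)^{-\alpha}$ hyperbolic?
\end{problem}

\end{document}
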